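\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sml}{\mathcal{A}}
\newcommand{\pol}{\mathcal{N}}
\DeclareMathOperator{\li}{li}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\R}{Re}
\DeclareMathOperator{\I}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof of an effective bound for the Huber constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Huber constant $C_M$ of a finite-area hyperbolic orbifold
$M=\Gamma\backslash\HH$ is the least number for which the error in the prime
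geodesic theorem is at most $C_M\,x^{3/4}/\log x$ for every $x>1$. Friedman,
Jorgenson and Kramer bounded $C_M$ effectively. We prove their theorem, with a
smaller constant given by a one-line formula, from a single inequality
expressing positivity in the Selberg trace formula. The proof needs no estimate
for the spectral counting function, no a priori count of geodesics, and no
Chebyshev functions. For $\PSL(2,\ZZ)$ it gives $C_M<304$.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $\Gamma\subset\PSL(2,\RR)$ is a cofinite Fuchsian group and
$M=\Gamma\backslash\HH$. Cusps and elliptic elements are allowed. A hyperbolic
conjugacy class $\gamma$ is a positive power of a unique primitive class
$\gamma_0$, and we write $l(\gamma)$ for the length of its closed geodesic. Let
$\pi_M(x)$ count the primitive classes with $e^{l(\gamma)}\le x$. Let
$0=\lambda_0<\lambda_1\le\cdots$ be the discrete eigenvalues of the Laplacian,
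and put $s_j=\frac12+\sqrt{\frac14-\lambda_j}$ when $\lambda_j\le\frac14$. With
$\li(x)=\int_2^x dy/\log y$, the \emph{Huber constant} is the least $C_M$ such
that
$$
\Bigl|\pi_M(x)-\sum_{\lambda_j\le 1/4}\li(x^{s_j})\Bigr|
\le C_M\frac{x^{3/4}}{\log x}\qquad(x>1).
$$
Its finiteness is the prime geodesic theorem of Selberg, Huber and Randol.
Friedman, Jorgenson and Kramer \cite{FJK}, with applications to Arakelov theory
in view, proved that $C_M\le C_u$, where $C_u$ is computed from invariants of
$\Gamma$ through about twenty intermediate constants. Our purpose is to give a
short proof of this theorem.

\subsection*{Main result}
The invariants we need are listed in Table~\ref{tab}.

\begin{table}[ht]
\caption{Invariants of $\Gamma$}\label{tab}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|p{0.76\textwidth}|}
\hline
Constant & Meaning\\
\hline\hline
$|\F|$, $\tau$ & area of $M$ and number of cusps\\ \hline
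$\ell$, $\delta$ & shortest length $l(\gamma)$, and $\delta=\min(1,\ell/2)$\\ \hline
$m_R$, $\theta_R$ & for an elliptic class $R$, the order of its centralizer and
half its rotation angle, $0<\theta_R<\pi$\\ \hline
$\sml$ & number of $\lambda_j\le\frac14$, with multiplicity\\ \hline
$\pol$ & number of poles of the scattering determinant in $(\frac12,1]$, with
multiplicity\\ \hline
$E$ & $\tau+\pol+\sum_{R}(2m_R\sin^2\theta_R)^{-1}$\\ \hline
$D$ & $\pi|\F|\delta^{-2}+E$\\ \hline
\end{tabular}
\end{table}

\begin{thm*}
For every cofinite Fuchsian group,
$$C_M\le 45D+22\sml<C_u.$$
For $\Gamma=\PSL(2,\ZZ)$ we have $C_M<304$.
\end{thm*}

If $\Gamma$ is cocompact and torsion-free then $E=0$. Unlike $C_u$, the bound
involves neither the shape of a fundamental domain nor the positions of the
small eigenvalues and scattering poles.

On the way to their theorem, the authors of \cite{FJK} bound the spectral
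counting function by $C(r^2+\frac14)$ with an explicit $C$. We do not use such a
bound, but Theorem~\ref{thmSpec} recovers it in a few lines.

\subsection*{Connection to existing literature}
The proof in \cite{FJK} has three stages. First the spectrum is counted, by
means of Fischer's geometric bound for the number of geodesics, the heat kernel
and a Tauberian lemma. Next, following Randol \cite{Ra}, every term of the trace
formula is estimated for a smoothed cutoff. Finally the result is carried through
two Chebyshev functions and a partial summation. Avdispahi\'c corrected and
sharpened this algorithm in \cite{Av1}. In \cite{Av2} he replaces the Tauberian
lemma by a Gaussian majorant and removes one Chebyshev function. Fischer's bound,
the spectral count and the partial summation remain.

Closest in method are the papers of Fortier Bourque and Petri \cite{FP} and of
Wu and Xue \cite{WX}, both on compact quotients. They use test functions with
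Fourier transform $(\cos Tr\pm1)\hat f(r)$, where $\hat f\ge0$ and $f$ has small
support, so that the eigenvalues above $\frac14$ can be dropped because of their
sign. This idea is the starting point here. Wu and Xue integrate the resulting
inequalities over $T$ and obtain a uniform prime geodesic theorem with exponent
$5/6$. Proceeding in that order forfeits the factor $1/r$ that integrating
$\cos Tr$ would produce.

We keep this factor, and so reach the exponent $3/4$, by majorizing the transform
of the whole cutoff at once. The point is that an \emph{average} of Fej\'er
kernels has size $1/|r|$ and is still the transform of a function supported below
the systole. We also weight the cutoff by $2\sinh(u/2)/u$. The hyperbolic term
is then the analogue of Riemann's count $\sum\frac1n\pi(x^{1/n})$, and the small
eigenvalues produce logarithmic integrals directly. Smoothing at scale $x^{-1/4}$
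and unsmoothing by monotonicity are taken from \cite{Ra}. The elementary bounds
for the elliptic, parabolic and scattering terms in \S\ref{secPre} also occur,
for the Gaussian, in \cite{Av2}.

\subsection*{Outline}
Section~\ref{secPre} reduces the trace formula to a comparison lemma.
Section~\ref{secHub} applies the lemma once and deduces the bound for $C_M$.
Section~\ref{secSpec} treats the spectral counting function, and
\S\ref{secComp} checks that our constants are below those of \cite{FJK}.

\subsection*{Concluding remarks}
The general bound rests on three classical results, each stated below: the trace
formula, Selberg's formula for the logarithmic derivative of the scattering
determinant, and Shimizu's lemma. We have not optimized numerical constants. For
the modular group, the much longer analysis of \cite{Av2}, which uses computed
lengths of geodesics, gives a bound below $81$.

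\section{Preliminary lemmas}\label{secPre}

\subsection{Selberg trace formula}
For a real, even, bounded, measurable function $g$ of compact support, put
$\hat g(r)=\int_\RR g(u)e^{iru}\,du$ and
$$
H(g)=\sum_\gamma\frac{l(\gamma_0)}{2\sinh(l(\gamma)/2)}\,g(l(\gamma)),\qquad
S(g)=\sum_{\lambda_j\le1/4}\int_\RR g(u)\cosh\bigl((s_j-\tfrac12)u\bigr)\,du,
$$
where $\gamma$ runs over all hyperbolic classes. Both $H$ and $S$ are linear and
preserve order. Writing $\lambda_j=\frac14+r_j^2$, we have
$S(g)=\sum_{\lambda_j\le1/4}\hat g(r_j)$. Call $g$ a \emph{test function} if it
is also continuous and $\hat g(r)=O(|r|^{-3})$ for $|\I r|\le1$.

Let $\Phi(s)$ be the scattering matrix, formed with scaling matrices $\sigma_a$
that give each cusp $a$ width one. Put $\phi=\det\Phi$ and
$\omega(r)=-\frac{\phi'}{\phi}(\frac12+ir)$, and let $\psi$ be the digamma
function. When $\tau=0$ we set $\omega=0$ and omit all terms coming from cusps.

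\begin{thm}[Selberg; see \cite{He,Ve}]\label{thmSTF}
For every test function $g$,
\begin{multline*}
\sum_j\hat g(r_j)+\frac1{4\pi}\int_\RR\hat g(r)\omega(r)\,dr
=H(g)+\frac{|\F|}{4\pi}\int_\RR\hat g(r)\,r\tanh(\pi r)\,dr\\
+\sum_R\frac1{2m_R\sin\theta_R}\int_\RR
\frac{e^{-2\theta_Rr}}{1+e^{-2\pi r}}\,\hat g(r)\,dr
+\frac{\hat g(0)}4\tr\bigl(I-\Phi(\tfrac12)\bigr)\\
-\frac\tau{2\pi}\int_\RR\hat g(r)\bigl(\log2+\R\psi(1+ir)\bigr)\,dr,
\end{multline*}
with absolute convergence throughout. The matrix $\Phi(\frac12)$ is real and
unitary.
\end{thm}

The usual term $-\tau g(0)\log2$ has been absorbed into the last integral by
Fourier inversion.

\subsection{The scattering determinant}
Write $\omega=\omega^+-\omega^-$ with $\omega^\pm=\max(\pm\omega,0)$.

\begin{lem}\label{lemScat}
We have $\int_\RR\omega^-(r)\,dr\le2\pi\pol$.
\end{lem}

\begin{proof}
We may assume $\tau\ge1$. The following facts are due to Selberg; see
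\cite[Chapters 3, 6 and 11]{Iw} or \cite[\S3.5]{Ve}. For $\R s>1$,
$$
\phi(s)=\Bigl(\sqrt\pi\,\frac{\Gamma(s-\frac12)}{\Gamma(s)}\Bigr)^{\tau}
\sum_{n\ge1}a_nb_n^{-2s},\qquad a_1\ne0,\quad b_1<b_2<\cdots,
$$
where each $b_n$ is a product of $\tau$ positive lower left entries of matrices
in the sets $\sigma_a^{-1}\Gamma\sigma_{a'}$. The poles of $\phi$ in
$\R s\ge\frac12$ all lie in $(\frac12,1]$, and
\begin{equation}\label{eqPoles}
\omega(r)=2\log b_1+\sum_\rho\frac{1-2\R\rho}{|\frac12+ir-\rho|^2},
\end{equation}
the sum being over all poles $\rho$ of $\phi$, with multiplicity.

Shimizu's lemma \cite{Sh} says that in a Fuchsian group containing
$U\colon z\mapsto z+1$, nonzero lower left entries have modulus at least $1$. If
$A\in\sigma_a^{-1}\Gamma\sigma_{a'}$ has lower left entry $c>0$, then
$AUA^{-1}\in\sigma_a^{-1}\Gamma\sigma_a$ has lower left entry $-c^2$, so $c\ge1$.
Thus $b_1\ge1$. The only negative terms in \eqref{eqPoles} therefore come from
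the $\pol$ poles in $(\frac12,1]$, and each has integral $-2\pi$.
\end{proof}

\subsection{Positivity and comparison}
For a test function with $\hat g\ge0$ on $\RR$, set
$$
Q(g)=\frac{|\F|}{4\pi}\int_\RR|r|\,\hat g(r)\,dr+\frac E2\,\sup_\RR\hat g .
$$
The next lemma is our only use of the trace formula.

\begin{lem}\label{lemPos}
Let $g$ be a test function with $\hat g\ge0$ on $\RR$. Then
$$
S(g)\le\sum_j\hat g(r_j)+\frac1{4\pi}\int_\RR\hat g(r)\omega^+(r)\,dr
\le H(g)+Q(g).
$$
\end{lem}

\begin{proof}
The first inequality holds because $r_j$ is real for $\lambda_j>\frac14$. For
the second, move the integral against $\omega^-$ to the right side of
Theorem~\ref{thmSTF}. By Lemma~\ref{lemScat} and the relations
$$
\int_\RR\frac{e^{-2\theta r}}{1+e^{-2\pi r}}\,dr=\frac1{2\sin\theta},
\qquad \tr\bigl(I-\Phi(\tfrac12)\bigr)\le2\tau,
$$
this term, the elliptic terms and the term in $\hat g(0)$ total at most
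$\frac E2\sup\hat g$. In the area term, $r\tanh(\pi r)\le|r|$. The last term is
at most $0$, since
\[
\R\psi(1+ir)=\psi(1)+\sum_{n\ge1}\frac{r^2}{n(n^2+r^2)}\ge\psi(1)
=-0.577\ldots>-\log2.\qedhere
\]
\end{proof}

\begin{lem}[Comparison]\label{lemComp}
Let $g$ and $k$ be test functions with $|\hat g|\le\hat k$ on $\RR$. Suppose
that $k\ge0$ and that $k(u)=0$ for $|u|\ge\ell$. Then
$$|H(g)-S(g)|\le2Q(k).$$
\end{lem}

\begin{proof}
Since $0\le\hat k\pm\hat g\le2\hat k$, Lemma~\ref{lemPos} gives
$S(k\pm g)\le H(k\pm g)+2Q(k)$. Now use $S(k)\ge0$ and $H(k)=0$.
\end{proof}

\section{Bound for the Huber constant}\label{secHub}

\subsection{The cutoff}
Define
$$
w(u)=\frac{2\sinh(u/2)}u=2\int_0^{1/2}\cosh(tu)\,dt,\qquad
J(y)=\int_0^y\frac{2\sinh v}v\,dv .
$$
The functions $w$, $J$ and $J'$ increase on $[0,\infty)$. Comparing Taylor
coefficients gives the first of the inequalities
\begin{equation}\label{eqJ}
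J(y)\le\frac{4(\cosh y-1)}y\le\frac{4\sinh y}y\le\frac{2e^y}y\qquad(y>0).
\end{equation}

For $T>0$ let $g_T$ equal $w$ on $[-T,T]$ and $0$ elsewhere. For $T\le0$ let
$g_T=0$. Put $\Pi(T)=H(g_T)$ and $L(T)=S(g_T)$. Then for $T>0$,
\begin{align}
\Pi(T)&=\sum_{l(\gamma)\le T}\frac{l(\gamma_0)}{l(\gamma)}
=\sum_{n\ge1}\frac1n\,\pi_M(e^{T/n}),\label{eqPi}\\
L(T)&=\sum_{\lambda_j\le1/4}\bigl(J(s_jT)+J((1-s_j)T)\bigr),\label{eqL}
\end{align}
the latter because
$2\sinh(u/2)\cosh((s-\frac12)u)=\sinh(su)+\sinh((1-s)u)$. Using
$\cosh((s_j-\frac12)u)\le\cosh(u/2)$ in the definition of $S$, we also find
\begin{equation}\label{eqLJ}
0\le L'(T)\le\sml J'(T),\qquad L(T)\le\sml J(T)\qquad(T>0).
\end{equation}

\subsection{Application of the comparison lemma}
For $t>0$ let
$$
\Lambda_t(u)=\frac1t\max\Bigl(0,1-\frac{|u|}t\Bigr),\quad\text{so that}\quad
\hat\Lambda_t(r)=\Bigl(\frac{\sin(tr/2)}{tr/2}\Bigr)^2,\quad
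\int_\RR\hat\Lambda_t(r)\,dr=\frac{2\pi}t .
$$

\begin{lem}\label{lemSmooth}
Let $T>0$ and $0<\epsilon\le\delta$. Then
$$
|H(g_T*\Lambda_\epsilon)-S(g_T*\Lambda_\epsilon)|
\le9D\,w(T)\,\frac\delta\epsilon .
$$
\end{lem}

\begin{proof}
By \eqref{eqJ}, $\int g_T=2J(T/2)\le8w(T)$. The total variation of $g_T$ is at
most $4w(T)$. Hence
\begin{equation}\label{eqgT}
|\hat g_T(r)|\le8w(T)\min\Bigl(1,\frac1{2|r|}\Bigr)\qquad(r\in\RR).
\end{equation}
Let $q=\frac1\delta\int_0^\delta\Lambda_t\,dt$, an even probability density
supported in $[-\delta,\delta]$. Its transform
$\hat q=\frac1\delta\int_0^\delta\hat\Lambda_t\,dt$ satisfies
\begin{equation}\label{eqq}
\frac89\min\Bigl(1,\frac1{2|r|}\Bigr)\le\hat q(r)
\le\min\Bigl(1,\frac\pi{\delta|r|}\Bigr)\qquad(r\in\RR).
\end{equation}
For the upper bound, use $\hat\Lambda_t\le1$ and
$\int_0^\infty\hat\Lambda_t(r)\,dt=\pi/|r|$. For the lower bound, keep only the
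range $t\le\delta\min(1,\frac1{2|r|})$, where $|tr/2|\le\frac14$ and so
$\hat\Lambda_t(r)\ge\frac89$.

Now take
$$g=g_T*\Lambda_\epsilon,\qquad k=9w(T)\,q*\Lambda_\epsilon .$$
These are test functions. Indeed, for $|\I r|\le1$ and $0<t\le1$ we have
$\hat\Lambda_t(r)=O(\min(1,|tr|^{-2}))$ uniformly, whence
$\hat q(r)=O(|r|^{-1})$, while $\hat g_T(r)=O(|r|^{-1})$ by partial integration.
By \eqref{eqgT} and \eqref{eqq}, $|\hat g|\le\hat k$ on $\RR$. Also $k\ge0$, and
$k(u)=0$ for $|u|\ge\ell$ because $\delta+\epsilon\le\ell$. So
Lemma~\ref{lemComp} applies, and by \eqref{eqq},
\[
2Q(k)\le9w(T)\Bigl(\frac{|\F|}{2\pi}\cdot\frac\pi\delta\cdot
\frac{2\pi}\epsilon+E\Bigr)\le9D\,w(T)\,\frac\delta\epsilon.\qedhere
\]
\end{proof}

\subsection{Removal of the smoothing}

\begin{lem}\label{lemPi}
Let $K=15D+4\sml$. Then $|\Pi(T)-L(T)|\le Ke^{3T/4}/T$ for all $T>0$.
\end{lem}

\begin{proof}
Let $\epsilon=\delta e^{-T/4}\le1$ and
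$\kappa=\cosh(\epsilon/2)\le1+\epsilon/7$. For $0\le t\le\frac12$, convolution
with $\Lambda_\epsilon$ multiplies $\cosh(tu)$ by
$\int\Lambda_\epsilon(v)\cosh(tv)\,dv$, which lies in $[1,\kappa]$. In
particular $w\le w*\Lambda_\epsilon\le\kappa w$, and for $y>0$,
$$
L(y)\le S(g_y*\Lambda_\epsilon)\le\kappa L(y),\qquad
g_{y-\epsilon}\le g_y*\Lambda_\epsilon\le\kappa\,g_{y+\epsilon}.
$$
Apply $H$ to the second pair of inequalities, and use Lemma~\ref{lemSmooth} at
$y=T\pm\epsilon$. This gives
$$
\kappa^{-1}L(T-\epsilon)-\eta\le\Pi(T)\le\kappa L(T+\epsilon)+\eta,\qquad
\eta=9D\,w(T+\epsilon)\,e^{T/4},
$$
where the left inequality is trivial if $T\le\epsilon$. By \eqref{eqLJ} and
\eqref{eqJ},
$$
|L(T\pm\epsilon)-L(T)|\le\epsilon\sml J'(T+\epsilon)
\le\epsilon\sml\frac{e^{T+1}}T,\qquad L(T)\le2\sml\frac{e^T}T .
$$
Since also $w(T+\epsilon)\le e^{(T+1)/2}/T$, we conclude that
\[
|\Pi(T)-L(T)|\le\frac{8e+2}7\,\epsilon\sml\frac{e^T}T
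+9\sqrt e\,D\frac{e^{3T/4}}T\le K\frac{e^{3T/4}}T.\qedhere
\]
\end{proof}

\subsection{The Huber constant}

\begin{thm}\label{thmMain}
For all $x>1$,
$$
\Bigl|\pi_M(x)-\sum_{\lambda_j\le1/4}\li(x^{s_j})\Bigr|
\le(45D+22\sml)\frac{x^{3/4}}{\log x}.
$$
\end{thm}

\begin{proof}
Let $T=\log x$ and $X=e^{3T/4}/T$. By \eqref{eqJ}, $J(T/2)\le4X$.

For $m\ge1$, the terms $n=2m$ and $n=2m+1$ of \eqref{eqPi} total at most
$\frac1m\pi_M(e^{T/(2m)})$. With Lemma~\ref{lemPi} and \eqref{eqLJ}, this gives
\begin{equation}\label{eqA}
0\le\Pi(T)-\pi_M(x)\le\Pi(T/2)\le(4\sml+2K)X .
\end{equation}
Next, for $y>0$,
$$
J(y)-\li(e^y)=J(\log2)-\int_{\log2}^y\frac{e^{-v}}v\,dv .
$$
Here $0\le J(\log2)\le2\sinh(\log2)=\frac32$. The integral lies in $[0,1]$ if
$y\ge\log2$, and in $[-1/y,0]$ otherwise. As $s_jT\ge T/2$, it follows that
$|J(s_jT)-\li(x^{s_j})|\le\frac32+\frac2T\le2X$. Moreover
$0\le J((1-s_j)T)\le J(T/2)\le4X$. So by \eqref{eqL},
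\begin{equation}\label{eqB}
\Bigl|L(T)-\sum_{\lambda_j\le1/4}\li(x^{s_j})\Bigr|\le6\sml X .
\end{equation}
Combining \eqref{eqA}, Lemma~\ref{lemPi} and \eqref{eqB} bounds the error by
$(3K+10\sml)X$, and $3K+10\sml=45D+22\sml$.
\end{proof}

\begin{rem}
For small $\ell$ one can do better by taking $\delta=1$ throughout. The bound of
Lemma~\ref{lemComp} then acquires the extra term $H(k)$, and in
Lemma~\ref{lemSmooth} we have $H(k)\le\Pi(2)\sup k\le9w(T)\Pi(2)/\epsilon$. So
Theorem~\ref{thmMain} also holds with $D$ replaced by $\pi|\F|+E+\Pi(2)$, and
$\Pi(2)\le\pi_M(e^2)\bigl(1+\log^+(2/\ell)\bigr)$ by \eqref{eqPi}.
\end{rem}

\subsection{The modular group}\label{secMod}

\begin{thm}
For $\Gamma=\PSL(2,\ZZ)$ we have $C_M<304$.
\end{thm}

\begin{proof}
It is classical \cite{Iw} that $|\F|=\pi/3$ and $\tau=\pol=\sml=1$. The elliptic
classes have $(m_R,\theta_R)=(2,\frac\pi2)$, $(3,\frac\pi3)$,
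$(3,\frac{2\pi}3)$, so $E=97/36$. The least trace of a hyperbolic element is $3$,
so $\delta=\ell/2=\log\frac{3+\sqrt5}2>0.96$. Hence $D<6.265$ and $45D+22<304$.
\end{proof}

\section{Explicit bound for the spectral counting function}\label{secSpec}

For $r\ge0$ let
$$
\mu(r)=\#\{j:\tfrac14\le\lambda_j\le r^2+\tfrac14\}
+\frac1{4\pi}\int_{-r}^r|\omega(t)|\,dt .
$$

\begin{thm}\label{thmSpec}
Let $B$ be any constant with $\Pi(T)\le Be^T$ for all $T>0$. Then
$$
\mu(r)\le\Bigl(\frac{3|\F|}{4\pi}+90B+6E\Bigr)\Bigl(r^2+\frac14\Bigr)
\qquad(r\ge0).
$$
\end{thm}

\begin{proof}
Let $p=\sqrt{r^2+1/4}\ge\frac12$ and $g=\Lambda_{2/p}*\Lambda_{2/p}$. Then
$\hat g(t)=(\sin(t/p)/(t/p))^4$ is nonnegative on $\RR\cup i\RR$, and on
$[-r,r]$ it exceeds $(\sin1)^4>\frac12$. By Lemmas~\ref{lemScat}
and~\ref{lemPos},
$$\mu(r)\le2H(g)+2Q(g)+\pol/2 .$$
Since $\int_0^\infty v^{-3}\sin^4v\,dv=\log2<\frac34$ and $\pol\le E$, the last
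two terms total at most $(\frac{3|\F|}{4\pi}+6E)p^2$. Finally, $w\ge1$ and $g$ is
nonincreasing on $[0,\infty)$, so
$$
H(g)\le\int_0^\infty g\,d\Pi\le B\int_0^\infty(-g'(u))e^u\,du
\le B\bigl(g(0)+\hat g(i)\bigr).
$$
Here $g(0)\le p/2$ and $\hat g(i)\le(\frac12\sinh2)^4<11$. Thus
$2H(g)\le B(p+22)\le90Bp^2$.
\end{proof}

As $\Pi(T)=0$ for $T<\ell$, Lemma~\ref{lemPi} together with \eqref{eqLJ} and
\eqref{eqJ} shows that one may always take $B=(2\sml+K)/\ell$. For
$\PSL(2,\ZZ)$ the data of \S\ref{secMod} give $B<53$, and hence
$\mu(r)\le4800\,(r^2+\frac14)$.

\section{Comparison of the constants}\label{secComp}

Here we use only the definitions of the constants of \cite{FJK}, as printed in
Tables 2 and 3 of the arXiv version. Since
$\sin\theta\ge\theta(\pi-\theta)/\pi$, their elliptic constant satisfies
$C_4\ge\frac52\sum_R(2m_R\sin^2\theta_R)^{-1}$. Each pole
$\sigma\in(\frac12,1]$ has $(\sigma-\frac12)^{-2}\ge4$. Their spectral constant
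therefore satisfies
\begin{equation}\label{eqC}
C\ge\frac{3|\F|}{4\pi}+2235B+24\tau+3C_4+6\pol
\ge\frac{3|\F|}{4\pi}+2235B+6E .
\end{equation}
The role of $B$ in \cite{FJK} is that at most $Bx$ hyperbolic classes have
$e^{l(\gamma)}\le x$. Any such $B$ is allowed in Theorem~\ref{thmSpec}, which
then gives $\mu(r)\le C(r^2+\frac14)$.

For the Huber constant we need only $B\ge0$. By \eqref{eqC},
$C\ge\delta^2D/14$. Let $c\in(1,e^\ell)$ be the parameter of \cite{FJK}, and put
$a=\log c$. The definitions give
\begin{gather*}
C_{16}\ge C_{12}+\tfrac{41}6C_{10}C\ge8\sml+30000\,C,\qquad
C_{20}\ge5C_{16}(1+4/a),\\
C_u\ge C_{20}\bigl(e^{3a/4}/a+1+C_{22}\bigr).
\end{gather*}
The printed value $C_{22}=(1-1/\log2)^{-1}$ is negative. We use only
$1+C_{22}>-\frac43$, so the comparison also holds with any larger value in its
place. As $e^{3a/4}/a\ge\max(2,1/a)$, the last bracket is at least
$\frac13\max(2,1/a)$. Since $a<\ell$, we obtain
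$$
C_u\ge\tfrac53\,C_{16}\max(2,4/a^2)\ge\tfrac53\,C_{16}\max(2,\delta^{-2})
\ge26\sml+3500D .
$$
Hence Theorem~\ref{thmMain} gives $C_M\le45D+22\sml<C_u$ for every cofinite
Fuchsian group and every choice of $c$.

\end{document}
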